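\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{\sc Persistent current of free and interacting electrons
in a container of arbitrary shape\\[0.4cm]
\normalsize\rm (Comment on ``Persistent current of free electrons in the plane'',\\
\normalsize\rm Phys. Rev. Lett. {\bf 74}, 828 (1995))}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}{\large\sc abstract}\end{center}
The linear dependence of the persistent current on the flux, found for free
electrons in the infinite plane by zeta function regularization, is proved at
zero temperature in every smooth hard-wall container with any finite number of
flux tubes. No regularization or averaging is involved. At high density the law
is unchanged by a smooth positive definite pair interaction of any fixed
strength: every $N$-electron ground state in $\Omega$ carries the current
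$4\pi N(\eta-\frac12)/|\Omega|+o(N)$ around a tube of flux $0<\eta<1$.
The energy of the tubes is also determined. In a harmonic trap the law fails.

\newpage
\noindent
In \cite{CMO} Comtet, Moroz and Ouvry obtained a simple law for the equilibrium
current which a thin solenoid drives in a two-dimensional Fermi sea,
\begin{equation}
I=E_F\,(\eta-\tfrac12).\label{cmo}
\end{equation}
Here $\eta$ is the fractional part of the flux in flux quanta, the electrons
are spinless, $\hbar=2m=1$, and $I$ is minus the derivative of the energy with
respect to $\eta$ (the overall sign in \cite{CMO} is opposite). They started
from the scattering formula of \cite{AA} and defined its divergent partial wave
sum by a zeta function, in agreement with the partition function of \cite{CGO}.
The symmetric cutoff of \cite{AA} gives a piecewise constant current instead.
The plane and rotationally symmetric samples were studied further in
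\cite{Mo,DOT} and recently in \cite{KP}. For other shapes there is a
semiclassical theory \cite{Si}, and Zelyak and Murthy \cite{ZM} found a
diamagnetic current proportional to the particle number for free electrons in a
chaotic billiard at small flux. We know of no proof of (\ref{cmo}) for a general
container, and of none for interacting electrons.

It is not evident that (\ref{cmo}) applies to a finite sample at zero
temperature. In a sample of size $L$ about $k_FL$ levels lie within $v_F/L$ of
the Fermi energy, and each can carry a current of order $v_F/L$. These levels
depend on the walls, and together they could contribute as much as (\ref{cmo}),
however large $L$ is. In a harmonic trap they do, as shown at the end. We prove
that for hard walls they cancel.

Let $\Omega$ be a bounded domain with $C^\infty$ boundary, pierced at $M$
distinct interior points by tubes with fluxes $0\le\eta_a<1$. Let $\Omega'$ be
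$\Omega$ without these points and $\theta_a$ the polar angles around them. Put
$A=\sum_a\eta_a\nabla\theta_a$ and $D=-i\nabla-A$, and let $H=D^2$ be the
Friedrichs extension from $C_c^\infty(\Omega')$. The current is measured around
the first tube, which has flux $\eta=\eta_1\ne0$ and polar coordinates
$r,\theta$:
\[
I[\psi]=\int j_\psi\cdot\nabla\theta ,\qquad
j_\psi=2\,{\rm Re}\,\bar\psi D\psi .
\]
By Hardy's inequality $r^{-2}\le C_\eta H$ \cite{LW}, the form domain is the same
for all $0<\eta<1$, and
\begin{equation}
\|D_{\eta+\delta}\psi\|^2=\|D_\eta\psi\|^2-\delta\, I[\psi]
+\delta^2\|\psi/r\|^2 .\label{quad}
\end{equation}
For $\gamma=\sum\gamma_n|\psi_n\rangle\langle\psi_n|$ we write
$I(\gamma)=\sum\gamma_nI[\psi_n]$, and likewise for other quadratic forms. The
density of $\gamma$ is $\rho_\gamma$. The first result is the following.

\medskip\noindent
(A) {\em Let $K=H+ku$, where $u$ ranges over a bounded set of real functions in
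$C^\infty(\bar\Omega)$. Let $\gamma$ be a Fermi sea, that is,
${\bf 1}(K<k^2)\le\gamma\le{\bf 1}(K\le k^2)$. Then as $k\to\infty$}
\begin{equation}
I(\gamma)=k^2(\eta-\tfrac12)+o(k^2),\label{A}
\end{equation}
{\em uniformly in $u$, in $\gamma$ and in all the fluxes.}

\medskip\noindent
For $u=0$ this says, by scaling, that the current tends to (\ref{cmo}) when the
whole sample is dilated at fixed $E_F$. The potential $ku$ is needed for the
second result, which concerns $N$ fermions in a uniform neutralizing background,
\[
{\cal H}=\sum_{n=1}^NH_n+\frac12\iint v(x-y)\,\varrho(dx)\varrho(dy),\qquad
\varrho=\sum_{n=1}^N\delta_{x_n}-\bar\rho,\quad
\bar\rho=\frac N{|\Omega|}{\bf 1}_\Omega .
\]
We assume $v(x)=\int e^{ip\cdot x}\omega(dp)$, where $\omega$ is an even positive
measure with all moments finite. The softened Coulomb potential
$e^2(|x|^2+c^2)^{-1/2}$, $c>0$, is an example. Its strength is arbitrary, and a
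macroscopic density fluctuation costs an interaction energy of order $N^2$, the
order of the kinetic energy. Let $E_0$ be the ground state energy of $\cal H$.

\medskip\noindent
(B) {\em Fix $\Omega$, $v$ and the tubes, and put $E_F=4\pi N/|\Omega|$. Let
$\gamma$ be the one-particle density matrix of a ground state of $\cal H$, or of
any state with energy $E_0+o(N/\ln N)$. Then as $N\to\infty$}
\begin{align}
I(\gamma)&=E_F(\eta-\tfrac12)+o(N),\label{B1}\\
E_0(\eta_1,\dots,\eta_M)-E_0(0,\dots,0)
&=\tfrac12E_F\sum_a\eta_a(1-\eta_a)+o(N).\label{B2}
\end{align}

Four known facts about the container without tubes will be used.

(i) The Dirichlet eigenfunctions satisfy
$\sum_{p\le\sqrt{\lambda_n}\le p+1}|\psi_n(x)|^2\le C(1+p)$ for all
$x\in\Omega$ and $p\ge0$ \cite{So}.

(ii) For $f\in C^\infty(\bar\Omega)$ one has
$\Tr f\,{\bf 1}(-\Delta\le k^2)=(k^2/4\pi)\int f+O(k)$ \cite{Se,Iv}. By the
uniform boundedness principle the constant is controlled by finitely many
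derivatives of $f$.

(iii) For Liouville almost every initial condition, the billiard orbit has
finitely many reflections in finite time, all transversal \cite{SV}, and is not
periodic. The last assertion is Ivrii's conjecture, recently proved for all
smooth plane domains \cite[Theorem 1.1]{IC}. Only the full generality of
$\Omega$ depends on that preprint, since convex analytic and generic smooth
domains were settled long ago \cite{SV,PS}.

(iv) Let $(x(t),\xi(t))$, $|t|\le T$, be an orbit with velocity $2\xi$ and
finitely many reflections, all transversal, starting at an interior point. The
Dirichlet problem for $i\partial_t\psi=(-h\Delta+u)\psi$ has a Gaussian beam
along it, with an error in $L^2$ smaller than any prescribed power of $h$ (the
construction is that of \cite{Ra}). The beam starts from a Gaussian packet of
width $\sqrt h$ and is supported in an arbitrarily small fixed disc about $x(t)$.
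Away from the reflections it is $h^{-1/2}e^{i\Phi(t,y)/h}$ times a smooth
amplitude, with ${\rm Im}\,\Phi\ge c|y-x(t)|^2$ and $\nabla\Phi=\xi(t)$ at
$y=x(t)$. The estimates are uniform for neighbouring orbits and for our $u$,
which enters only the transport equations.

\medskip
We begin with one tube in the infinite plane. Near the tube expand
$\psi=(2\pi)^{-1/2}\sum\psi_m(r)e^{im\theta}$. The part of $I$ which comes from
$r<\epsilon$ is $Q_\epsilon^+-Q_\epsilon^-$, where
\[
Q^\pm_\epsilon[\psi]=\sum_{\pm(m-\eta)>0}2|m-\eta|
\int_0^\epsilon|\psi_m|^2\,\frac{dr}r .
\]
Put $Q_\epsilon=Q_\epsilon^++Q^-_\epsilon$. For $\nu>0$ let
$B_\nu(x)=2\nu\int_0^xJ_\nu(y)^2dy/y$ and $\Lambda_\nu=\sum_{n\ge0}B_{\nu+n}$.
The Hankel transform gives
\begin{equation}
Q^+_\epsilon(f(H))=\int_0^\infty f(p^2)\,\Lambda_{1-\eta}(p\epsilon)\,p\,dp ,
\label{hankel}
\end{equation}
and the same for $Q^-_\epsilon$ with $\Lambda_\eta$. One has
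$B_\nu\le B_\nu(\infty)=1$. Also $B_\nu(x)\le4^{-\nu}$ for $\nu\ge ex$, because
$|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)$. The recurrence relations give
$B_\nu-B_{\nu+1}=J_\nu^2+J_{\nu+1}^2$, so that
$B_\nu=J_\nu^2+2\sum_{n\ge1}J_{\nu+n}^2$. Hence, uniformly in $\nu$ and $\eta$,
\begin{equation}
\Lambda_\nu(x)\le C(1+x),\qquad \sum_mJ_{|m-\eta|}(x)^2\le2 .\label{bes}
\end{equation}
Summing once more, $\Lambda_\nu=T_\nu+(\frac12-\nu)(B_\nu+J_\nu^2)$ with
\[
T_\nu=\sum_{n\ge0}2(\nu+n)J_{\nu+n}^2
=x^2(J_{\nu-1}^2+J_\nu^2)-(2\nu-1)xJ_{\nu-1}J_\nu .
\]
The two expressions agree since both vanish at $0$ and have the derivative
$x(J_{\nu-1}^2+J_\nu^2)$. Now $T_\nu/x\to2/\pi$, and
$(T_\nu/x)'=(2\nu-1)J_{\nu-1}J_\nu/x$ is $x^{-2}$ times a sinusoid, up to
$O(x^{-3})$. Thus $T_\nu=2x/\pi+O(1/x)$ and
\begin{equation}
\Lambda_\nu(x)=2x/\pi+(\tfrac12-\nu)+o(1).\label{hur}
\end{equation}
The constant is the Hurwitz value $\zeta(0,\nu)$, so a cutoff in space selects
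the regularization of \cite{CMO}.

\medskip
The bounds (\ref{bes}) carry over to the container. Adding a constant to $u$ and
shifting $k^2$ by $O(k)$, we may assume $u\ge0$. Fix $\ell_0\le1$ such that the
discs of radius $3\ell_0$ about the tubes are disjoint and lie in $\Omega$. For
$\epsilon\le\ell_0$ define $Q^\pm_\epsilon$ as before, after gauging away the
other tubes. Put
\[
W_\ell(\lambda)=\big[1+\ell^2(\lambda-k^2)^2/k^2\big]^{-1},\qquad
1/k\le\ell\le1 .
\]
We claim that
\begin{equation}
Q_\epsilon(W_\ell(K))\le C\,\frac k\ell\,(1+k\epsilon),\qquad
\rho_{W_\ell(K)}\le C\,\frac k\ell ,\label{apr}
\end{equation}
with $C$ independent of $k,\ell,\epsilon,u$ and the fluxes.

Suppose that, up to a gauge transformation, $H$ agrees with a model operator
$H'$ near the support of a fixed smooth cutoff $\chi$, and that $f\in L^2$ is
supported in a fixed compact set near which $\chi=1$. Let $\zeta=k^2+ik/\ell$ and
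$g=(H'-\zeta)^{-1}f$. Then
\[
(K-\zeta)\chi g=f+\big([H,\chi]+ku\chi\big)g .
\]
Near the support of $\nabla\chi$ we have $H'g=\zeta g$ with $|\zeta|\le2k^2$, so
an integration by parts gives $\|[H,\chi]g\|\le Ck\|g\|$. Since
$\|(K-\zeta)^{-1}\|\le1/k$, we get $\|(K-\zeta)^{-1}f\|\le C\|g\|$, that is,
\begin{equation}
\langle f,W_\ell(K)f\rangle\le C\langle f,W_\ell(H')f\rangle .\label{comp}
\end{equation}
Both $Q_\epsilon[\psi]$ and the mass of $\psi$ in a set of small diameter are
sums of terms $|\langle f,\psi\rangle|^2$ with such $f$. It is therefore enough
to check (\ref{apr}) for the models. Near a tube the model is the plane with
that tube, and (\ref{apr}) follows from (\ref{hankel}) and (\ref{bes}).
Elsewhere it is the Dirichlet Laplacian, and (\ref{apr}) follows from (i).

\medskip
Next we compute the current for a smeared Fermi surface. Let $G$ be a real even
Schwartz function whose Fourier transform is supported in $(-\ell,\ell)$, with
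$\ell\le\ell_0$. Then $G(\sqrt K)$ is a superposition of the operators
$\cos t\sqrt K$ with $|t|<\ell$. By finite propagation speed, its kernel near
$(x,x)$ depends only on $K$ within distance $\ell$ of $x$. If there is no tube
there, the kernel is a gauge transform of the real kernel without fluxes, so its
current density at $x$ vanishes.

The discs about the other tubes do not contribute to $I$ either. In them
$\nabla\theta$ is the gradient of a function $f\in C^\infty_c(\Omega)$, which can
be taken to vanish near the first disc, and $\int j_\psi\cdot\nabla f=0$ for
every eigenfunction. Hence
\begin{equation}
I(G(\sqrt K))=(Q^+_\ell-Q^-_\ell)(G(\sqrt K)).\label{loc}
\end{equation}
For $u=0$ the right side is the same as in the plane, where the radius $\ell$
can be increased without changing it. By (\ref{hankel}), (\ref{hur}) and
dominated convergence,
\begin{equation}
I(G(\sqrt H))=(2\eta-1)\int_0^\infty G(p)\,p\,dp .\label{exact}
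\end{equation}

Choose a real even Schwartz function $\vartheta$ of integral one, with Fourier
transform supported in $(-1,1)$. Put $\Theta(y)=\int_y^\infty\vartheta$ and
\[
F_\ell(p)=\Theta(\ell(p-k))-\Theta(\ell(p+k)).
\]
This is an admissible $G$, and $\int_0^\infty F_\ell\,p\,dp=k^2/2+O(k/\ell)$.

To restore $u$ we decompose into dyadic scales around the tube, in the spirit of
\cite{IS}. Fix $\tau\le\ell_0$ and let $\ell$ run through
$\tau,\tau/2,\dots,\ell_*$, where $1\le k\ell_*<2$. Then
$F_\tau=\sum G_\ell$, with $G_{\ell_*}=F_{\ell_*}$ and
$G_\ell=F_\ell-F_{\ell/2}$ otherwise. Write $G_\ell(\sqrt\lambda)=f_\ell(s)$,
where $s=\ell(\lambda-k^2)/k$.

The $f_\ell$ extend to a bounded family of Schwartz functions. To see this, put
$\kappa=k\ell$ and $q=\ell\sqrt\lambda=(\kappa^2+\kappa s)^{1/2}$. For
$\ell>\ell_*$ we have $G_\ell=g(q-\kappa)-g(q+\kappa)$, with the fixed odd
Schwartz function $g(y)=\Theta(y)-\Theta(y/2)$. For $s\ge-\kappa/2$ all
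derivatives of $q(s)$ are bounded and $|s|\le(1+|q-\kappa|)^2$. For
$-\kappa\le s\le-\kappa/2$, $G_\ell$ is even in $q$, hence smooth in $q^2$, and
all its derivatives are $O(\kappa^{-\infty})$. Finally the $G_{\ell_*}$ form a
bounded family of even Schwartz functions of $q$, with $1\le\kappa<2$.

Let $S=\ell(H-k^2)/k$, $S'=S+\ell u$ and $\tilde f=(1+s^2)f_\ell$. The Fourier
representation of $\tilde f$ gives $\|\tilde f(S')-\tilde f(S)\|\le C\ell$, and
\[
(S+i)f_\ell(S')(S-i)=\big(1-\ell u(S'+i)^{-1}\big)\,\tilde f(S')\,
\big(1-(S'-i)^{-1}\ell u\big).
\]
Therefore $\pm[G_\ell(\sqrt K)-G_\ell(\sqrt H)]\le C\ell\,W_\ell(H)$. By
(\ref{loc}) and (\ref{apr}), the currents of the two operators differ by at most
$C\ell k^2$. Summing over $\ell$ and using (\ref{exact}), we obtain
\begin{equation}
\big|I(F_\tau(\sqrt K))-k^2(\eta-\tfrac12)\big|\le C(\tau k^2+k/\tau),
\label{smooth}
\end{equation}
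with $C$ independent of $\tau$.

\medskip
Since $\tau$ is arbitrary, (A) will follow if, for fixed $\tau$ and along any
sequence $k\to\infty$ with varying $u$, $\gamma$ and fluxes,
\begin{equation}
I\big(\gamma-F_\tau(\sqrt K)\big)=o(k^2).\label{sharp}
\end{equation}
That scarcity of periodic orbits improves a remainder in this way is the idea of
\cite{DG,Iv}. Take a common eigenbasis $\psi_n$ of $K$ and $\gamma$, with
eigenvalues $\lambda_n$ and $\gamma_n$. Put $s_n=(\lambda_n-k^2)/k$ and
$c_n=\gamma_n-F_\tau(\sqrt{\lambda_n})$. With constants which may now depend on
$\tau$,
\begin{equation}
|c_n|\le\frac C{(1+s_n^2)^2},\qquad \|D\psi_n\|^2\le k^2(1+|s_n|),\qquad
\sum_n\frac1{1+s_n^2}\le Ck .\label{cn}
\end{equation}
For $0<|s_n|\le R$ we have, uniformly, $c_n=\varphi(s_n)+o(1)$, where
$\varphi(s)={\bf 1}(s<0)-\Theta(\tau s/2)$ is an {\em odd} function.

Take $\chi\in C_c^\infty(\Omega')$ with $0\le\chi\le1$, radial for
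$r<\epsilon$, and equal to one at distance $\ge\epsilon$ from the tubes and the
wall. We replace $\nabla\theta$ by $b=\chi\nabla\theta$ in (\ref{sharp}). By
(\ref{apr}), the error from the first tube is at most $Ck(1+k\epsilon)$. The
rest of the region $\chi\ne1$ has area $O(\epsilon)$. By (\ref{apr}), (\ref{cn})
and the Schwarz inequality it gives at most $Ck^2\sqrt\epsilon$. The levels with
$|s_n|>R$ then give at most $C_\epsilon k^2/R$. It remains to show that, for
fixed $\epsilon$ and $R$,
\begin{equation}
k^{-2}\sum_{|s_n|\le R}c_n\int j_{\psi_n}\cdot b\longrightarrow0 .\label{mid}
\end{equation}

Put $h=1/k$. Let $w$ be the Gaussian $e^{-|y|^2/2h}$, cut off smoothly at a small
fixed radius and normalized in $L^2$. For $z=(x,\xi)$ with
$x\in{\rm supp}\,\chi$ define
\[
\phi_z(y)=w(y-x)\,e^{i\sigma_x(y)+i\xi\cdot(y-x)/h},\qquad
\sigma_x(y)=\int_x^yA ,
\]
and introduce the positive measures
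\[
\pi_n(dz)=|\langle\phi_z,\psi_n\rangle|^2\frac{dz}{(2\pi h)^2},\qquad
\mu_h(dz,ds)=h\sum_n\pi_n(dz)\,\delta_{s_n}(ds).
\]
Apply Plancherel's formula to $w(\cdot-x)e^{-i\sigma_x}\psi_n$. It shows that
$\pi_n$ has mass at most one, so $\int(1+s^2)^{-1}d\mu_h\le C$. For bounded
$s_n$ it also gives
\begin{align}
\int2b(x)\cdot\xi\,d\pi_n&=h\int j_{\psi_n}\cdot(w^2*b)
=h\int j_{\psi_n}\cdot b+O(h^{1/2}),\label{p1}\\
\int(|\xi|^2-1)^2d\pi_n&=\int\big\|(h^2\Delta+1)\,
w(\cdot-x)e^{-i\sigma_x}\psi_n\big\|^2dx=O(h),\label{p2}
\end{align}
where the last step uses the eigenvalue equation. Pass to a subsequence along
which $\mu_h$ converges vaguely to a measure $\mu$. By (\ref{p2}), $\mu$ lives on
$|\xi|=1$, and test functions of linear growth in $\xi$ are allowed.

Now use (\ref{comp}) with $f=\phi_z$ and the free Laplacian as the model. It
bounds the $z$-marginal of $(1+s^2)^{-1}\mu_h$ by $C\,dx\,d\xi$ times the
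convolution of $k/[1+k^2(|\xi|^2-1)^2]$ with an approximate identity in $\xi$.
This function tends to $\pi\delta(|\xi|^2-1)$. Hence $\mu$ gives no weight to
sets of $z$ of Liouville measure zero.

Let ${\cal G}_T$ be the set of $z$ with $\xi\ne0$ whose orbit for $|t|\le T$ has
finitely many reflections, all transversal, misses the tubes, and does not
return to $z$ at any $t\ne0$. This set is open. It has full Liouville measure by
(iii), since the orbits through a given point form a null set. For
$z\in{\cal G}_T$, multiply the beam (iv) by
\[
\exp\Big(i\int_0^tA(x(t'))\cdot\dot x(t')\,dt'+i\sigma_{x(t)}(y)\Big).
\]
On the support of the beam this phase has gradient $A$ and zero time derivative.
The product is thus an approximate solution of $i\partial_t\psi=hK\psi$, with an
error independent of the fluxes. By Duhamel's formula it approximates
$e^{-ithK}\phi_z$. Packets centred at different points of phase space have
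overlap $O(h^\infty)$, so
\[
\langle\phi_z,e^{-ithK}\phi_z\rangle=O(h^\infty),
\]
locally uniformly for $z\in{\cal G}_T$ and $0<|t|\le T$.

It follows that $\int f(z)g(s)\,d\mu=0$ whenever $f\in C_c({\cal G}_T)$ and
$\hat g\in C_c^\infty((-T,T)\setminus\{0\})$. The complement of ${\cal G}_T$ is
$\mu$-null, so the same holds for all bounded measurable $f$. Since $T$ is
arbitrary, the measure $\int f(z)\mu(dz,ds)$ on the $s$-axis has Fourier
transform supported at the origin. It is therefore a polynomial times $ds$. The
polynomial is constant, because $(1+s^2)^{-1}$ is $\mu$-integrable.

Taking $f=1$ shows that $\mu$ gives no weight to $s=0,\pm R$. In particular the
filling of the Fermi level itself is irrelevant. Taking $f=2b\cdot\xi$ and using
(\ref{p1}), we find that the left side of (\ref{mid}) tends to a multiple of
$\int_{-R}^R\varphi\,ds=0$. This proves (A).

\medskip
Two consequences are needed for (B). First, for a Fermi sea $\gamma$ of $H$,
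\begin{equation}
\Tr f\gamma=\frac{k^2}{4\pi}\int f+O(k),\label{weyl}
\end{equation}
uniformly in the fluxes, with the constant controlled as in (ii). Indeed, with
or without fluxes, replacing $\gamma$ by $F_{\ell_0}(\sqrt H)$ costs
$O(k\|f\|_\infty)$, by (\ref{cn}). The density of $G_\ell(\sqrt H)$ is
$O(k/\ell)$ by (\ref{apr}), and it depends on the fluxes only within distance
$\ell$ of the tubes. Since $\sum_\ell\ell^2k/\ell=O(k)$, (\ref{weyl}) follows
from (ii). With $f=1$ it gives $\lambda_N(H)=E_F+O(\sqrt N)$, where
$E_F=4\pi N/|\Omega|$.

Second, let $U/\sqrt N$ be bounded in $C^\infty(\bar\Omega)$, and let $\Sigma_U$
be the sum of the $N$ lowest eigenvalues of $H+U$. Again
$\lambda_N(H+U)=E_F+O(\sqrt N)$. By (\ref{quad}) and analytic perturbation
theory, $\Sigma_U$ is continuous and piecewise analytic for $0<\eta<1$, and its
derivative is $-I(\gamma)$ for a Fermi sea with $k^2=\lambda_N$. So (A) gives,
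uniformly,
\begin{equation}
\partial_\eta\Sigma_U=-E_F(\eta-\tfrac12)+o(N).\label{der}
\end{equation}
The eigenvalues are continuous at integer flux as well. Trial functions in
$C_c^\infty(\Omega')$ give upper semicontinuity. For lower semicontinuity, the
inequality $|\nabla|\psi||\le|D\psi|$ and local $H^1$ bounds make eigenfunctions
of bounded energy precompact in $L^2$, and their limits lie in the form domain
because points have zero capacity. Integrating (\ref{der}) from the nearest
integer, one tube at a time, yields
\begin{equation}
\Sigma_U(\eta_1,\dots,\eta_M)-\Sigma_U(0,\dots,0)
=\big(\tfrac12E_F+o(N)\big)\sum_a\eta_a(1-\eta_a).\label{sum}
\end{equation}

\medskip
We turn to the interacting electrons. Put ${\cal D}(f)=\int|\hat f|^2d\omega$,
where $\hat f(p)=\int e^{-ip\cdot x}f$, and consider the Hartree functional
\[
{\cal E}(\gamma)=\Tr H\gamma+\tfrac12{\cal D}(\rho_\gamma-\bar\rho),\qquad
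0\le\gamma\le1,\quad\Tr\gamma=N .
\]
It has a minimizer $\gamma_0$, since $H$ has compact resolvent and $v$ is
bounded. With $U=v*(\rho_{\gamma_0}-\bar\rho)$ and $K=H+U$,
\begin{equation}
{\cal E}(\gamma)={\cal E}(\gamma_0)+\Tr K(\gamma-\gamma_0)
+\tfrac12{\cal D}(\rho_\gamma-\rho_{\gamma_0}).\label{conv}
\end{equation}
Hence $\gamma_0$ minimizes $\Tr K\gamma$ and is a Fermi sea of $K$ with
$k^2=\lambda_N(K)$.

Let $P$ project on $N$ lowest levels of $H$. From
${\cal E}(\gamma_0)\le{\cal E}(P)$, $\Tr H\gamma_0\ge\Tr HP$, and (\ref{weyl})
with $f=e^{-ip\cdot x}$, we obtain
\[
{\cal D}(\rho_{\gamma_0}-\bar\rho)\le{\cal D}(\rho_P-\bar\rho)\le CN .
\]
By the Schwarz inequality in $L^2(\omega)$, $U$ and each of its derivatives are
then $O(\sqrt N)$. So $K$ is of the form allowed in (A), and $k^2=E_F+O(\sqrt N)$.
We add a constant of order $\sqrt N$ to make $U\ge0$, which does not affect
(\ref{conv}).

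By Jensen's inequality, a many-body state with one-particle density matrix
$\gamma$ has energy $\langle{\cal H}\rangle\ge{\cal E}(\gamma)$. In the other
direction, Lieb's variational principle \cite{Li} states that for $v\ge0$ the
ground state energy is at most the Hartree--Fock functional of any $\gamma$ with
$0\le\gamma\le1$ and $\Tr\gamma=N$. We may assume $v\ge0$, because adding a
positive constant to $v$ does not change the neutral system. Thus
\[
E_0\le{\cal E}(\gamma_0)+\tfrac12\int
\Tr\big[\gamma_0\,e^{-ip\cdot x}(1-\gamma_0)\,e^{ip\cdot x}\big]\,\omega(dp).
\]
Since $[K,e^{ip\cdot x}]=e^{ip\cdot x}(2p\cdot D+|p|^2)$, every level with
$s_n\le0$ satisfies
\[
\sum_{n'}\big(1+(s_{n'}-s_n)^2\big)\,
|\langle\psi_{n'},e^{ip\cdot x}\psi_n\rangle|^2\le C(1+|p|)^4 .
\]
Only pairs with $s_n\le0\le s_{n'}$ enter the trace, and for them
$|s_{n'}-s_n|\ge|s_n|$. By (\ref{cn}) the trace is at most $Ck(1+|p|)^4$, so that
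\begin{equation}
{\cal E}(\gamma_0)\le E_0\le{\cal E}(\gamma_0)+Ck .\label{hf}
\end{equation}

Let primes refer to a second set of fluxes, with $U$ kept fixed. Adding
$\Tr H'\gamma-\Tr H\gamma$ to the identity (\ref{conv}) amounts to replacing the
kinetic energy of $\gamma$ on both sides. With (\ref{hf}) it gives
$E_0'-E_0\ge\Sigma_U'-\Sigma_U-Ck$. Use (\ref{sum}), and then exchange the two
sets of fluxes. This proves (\ref{B2}).

For the current, let $\gamma$ be as in (B). By (\ref{conv}) and (\ref{hf}),
\begin{equation}
\Tr K(\gamma-\gamma_0)\le\Xi,\qquad
\Xi=Ck+\langle{\cal H}\rangle-E_0=o(k^2/\ln k).\label{exc}
\end{equation}
From here on the constants may depend on $\eta$. Let $\Pi={\bf 1}(K\le2k^2)$, so
that $\Pi\le2W_{1/k}(K)$. Use the first bound in (\ref{apr}) for $r<1/k$ and the
second for $r>1/k$. This gives $\Tr r^{-2}\Pi\le Ck^2\ln k$.

The left side of (\ref{exc}) equals
$\sum_n(\lambda_n-k^2)\langle\psi_n,(\gamma-\gamma_0)\psi_n\rangle$, in which
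every term is nonnegative. Hence $\Tr K\,\Pi^\perp\gamma\,\Pi^\perp\le2\,\Xi$.
Since $\gamma\le2\Pi+2\Pi^\perp\gamma\,\Pi^\perp$, Hardy's inequality yields
\[
\Tr r^{-2}\gamma\le Ck^2\ln k .
\]
Now take $\gamma$ as a trial state at flux $\eta+\delta$, with the same $U$. By
(\ref{quad}) and (\ref{exc}),
\[
\Sigma_U(\eta+\delta)-\Sigma_U(\eta)\le\Xi-\delta\,I(\gamma)
+C\delta^2k^2\ln k .
\]
Evaluate the left side by (\ref{der}) and use both signs of $\delta$:
\[
\big|I(\gamma)-E_F(\eta-\tfrac12)\big|\le\frac\Xi{|\delta|}
+C|\delta|\,k^2\ln k+o(N).
\]
The choice $\delta^2=\Xi/(k^2\ln k)$ makes the right side $o(N)$. This proves
(\ref{B1}) and completes (B).

\medskip
As a result the law (\ref{cmo}), written in terms of the mean density, depends to
leading order neither on the shape of the container, nor on the other tubes, nor
on $v$. For free electrons (\ref{sum}) says that the mean shift of the first $N$
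levels tends to $(2\pi/|\Omega|)\sum_a\eta_a(1-\eta_a)$. Its error is relative
and uniform in the fluxes. Therefore, beyond a particle number fixed by the
geometry alone, every choice of fluxes which are not all integers raises the
energy of the Fermi sea.

The nature of the confinement does matter. For one tube at the centre of the trap
$D^2+r^2/4$, where all classical orbits are periodic, the levels are
$2n+|m-\eta|+1$ and carry the currents ${\rm sgn}(m-\eta)$. Let
$0<\eta<\frac12$. The levels $(n,m)$ and $(n,1-m)$ carry opposite currents and
lie between the same consecutive integers. Hence $I=0$ when the distance from
$E_F$ to the integers is less than $\eta$, and $I=-E_F/2+O(1)$ when it is
greater. The latter is the value given in the plane by the symmetric cutoff of
\cite{AA}, and (\ref{cmo}) is recovered only as an average over $E_F$.

The argument gives no rate of convergence. It does not cover the unsoftened
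Coulomb interaction, or the self-adjoint extensions with bound states that are
also considered in \cite{CMO}.

\end{document}
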